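\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}^1}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\B{{\bf B}}
\def\e{{\bf e}}
\def\l{\lambda}
\def\a{\alpha}
\def\p{\partial}
\def\vp{\varphi}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\Thpq{\Theta\!\left[{}^{p}_{q}\right]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE Isomonodromic deformations and Prym varieties\\[2mm] of Weyl group coverings}
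\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper treats the Riemann-Hilbert (inverse monodromy) problem on $\CP$ for a connected complex reductive group $G$, in the case where all monodromies lie in the normalizer $\cN$ of a maximal torus. For every $G$ and every such monodromy representation we choose local exponents in the Lie algebra $\g$ of $G$, solve the problem in theta-functions, and compute its $\tau$-function. For $G=GL(k)$ the group $\cN$ consists of the quasi-permutation matrices, and this is the problem solved by Korotkin \cite{K01,K04}.

The general case reduces to that of a group of type $A$, $D$, $E$. The images of the monodromies in the Weyl group define a Galois covering $\cL$ of $\CP$, whose ramification may be arbitrary. To $\cL$ and the local exponents we attach a principally polarized abelian variety $\cP$ of Prym type, with period matrix $\B$. Let $P,Q$ be points over $\l,\mu\in\C$, and let $e_\a,e_\beta$ be root vectors. Up to an explicit torus-valued factor, the solution $\Psi$ has the matrix elements
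\[
\frac{\big(\Ad(\Psi(Q)^{-1}\Psi(P))e_\a,e_\beta\big)}{(\mu-\l)^2}
=c_\a(P)c_\beta(Q)\left\{E_{\beta\a}(Q,P)\frac{\theta(v+U_\a+U_\beta)}{\theta(v)}
-\frac{\theta(v+U_\a)\,\theta(v+U_\beta)}{\theta(v)^2}\right\}.
\]
Here $\theta=\Thpq(\,\cdot\,|\B)$, the vectors $U_\a=U_\a(P)$ and $U_\beta=U_\beta(Q)$ are Abel maps into $\cP$, and $c_\a$, $E_{\beta\a}$ are exponentials of explicit integrals. The remaining matrix elements are given in Theorem \ref{main}. The characteristics $p,q$ do not depend on the singular points $\l_j$, and
\begin{equation}\label{tauintro}
\tau=\tau_0(\{\l_j\})\,\exp\Big\{\pi i\sum_j(r_j,\vp_j)\Big\}\,\Thpq(v|\B).
\end{equation}
The factor $\tau_0$ is a Bergman $\tau$-function of $\cP$. The vector $v$ and the exponential factor come from an Abelian integral of the third kind with residues determined by the exponents. Thus the Malgrange divisor $(\vartheta)$, where the problem has no solution, is described by
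\[
\{\l_j\}\in(\vartheta)\quad\Longleftrightarrow\quad v+\B p+q\in(\Theta)\subset\cP .
\]

The $2\times2$ problem was solved in \cite{KitKor,DIKZ}. In \cite{K01} the Szeg\"o kernel was used to solve a family of quasi-permutation problems of any size, and \cite{K04} covered all of them. The prefactor of the $\tau$-function was computed in \cite{KK,KKZ,GM}. For the $D$-series, Bershtein, Gavrylenko and Marshakov \cite{BGM} proposed a computation of the corresponding conformal blocks in terms of the Prym variety of a curve with involution.

In a minuscule representation $\cN$ acts by quasi-permutation matrices, so \cite{K04} gives a $GL(k)$-valued solution. For simple branching this, combined with Kanev's principal polarizations of Prym-Tyurin varieties \cite{Ka87,Ka89}, comes close to (\ref{tauintro}). However, for general branching the exponents of \cite{K04} need not lie in $\g$, and $E_8$ has no minuscule representation. Prym varieties of Weyl group coverings were studied by Donagi \cite{Don}, and Lange and Pauly \cite{LP} related their polarizations to the determinant bundle on the moduli of $G$-bundles for unramified coverings. To our knowledge, neither the solution for $E_8$ nor the solution with arbitrary branching for general $G$ was known.

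Our proof uses no Fay identities. It shows that the Schlesinger transformation along a root acts as a translation on $\cP$, and it constructs the theta-function from this fact. Schlesinger transformations and their effect on $\tau$ go back to Jimbo and Miwa \cite{JM}, and differentiation with respect to the monodromy to Malgrange and Bertola \cite{Mal,Ber}. The shape of the formulas is suggested by the vertex operator constructions of \cite{FK,KP}, although no result of these two papers is used.

As in \cite{K04}, the closed formulas hold for a distinguished class of exponents. Other exponents with the same monodromy lead to solutions which differ from ours by a rational left factor; we do not give closed formulas for those factors.

\section{Schlesinger system and monodromy data}

Until Section \ref{general}, the group $G$ is semisimple and simply connected, with all simple factors of type $A$, $D$, $E$. We denote by $\h$ the Lie algebra of the maximal torus, by $W$ the Weyl group, by $R$ the root system and by $\Lambda$ the root lattice. The invariant form with $(\a,\a)=2$ identifies $\h$ with its dual. Root vectors are normalized by $(e_\a,e_{-\a})=1$, and $[e_\a,e_\beta]=N_{\a\beta}e_{\a+\beta}$ when $(\a,\beta)=-1$. We write $Y_\h$ for the $\h$-component of $Y\in\g$, and $\e(x)=\exp(2\pi i x)$.

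Let $\l_1,\dots,\l_n\in\C$ and $X=\CP\setminus\{\l_j\}$. The fundamental group, with standard generators $\gamma_1\cdots\gamma_n=1$, acts on the universal covering $\tilde X$ from the right. Near $\l_j$ we put $z=\l-\l_j$ and work on the branch preserved by $\gamma_j$. {\it Monodromy data} are elements $A_j\in\g$ such that $M_j=\e(A_j)$ satisfy $M_1\cdots M_n=1$. The Riemann-Hilbert problem asks for a holomorphic function $\Psi:\tilde X\to G$ with
\begin{equation}\label{RH}
\Psi(P\gamma_j)=\Psi(P)M_j,\qquad \Psi=G_j(z)\,z^{A_j}\ \text{ near }\l_j,
\end{equation}
where $G_j$ is holomorphic and $G$-valued at $z=0$. A solution is unique up to a constant left factor, and $\cA:=\Psi_\l\Psi^{-1}=\sum_j\cA_j/(\l-\l_j)$. Let the $\l_j$ move while the $A_j$ stay fixed, put $\p_j=\p/\p\l_j$, and normalize $\Psi$ at infinity. Then $\p_j\Psi\,\Psi^{-1}=-\cA_j/(\l-\l_j)$, the $\cA_j$ satisfy the Schlesinger system, and the $\tau$-function is defined by the compatible equations \cite{JMU}
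\begin{equation}\label{taudef}
\p_j\log\tau=H_j:=\tfrac12\res_{\l_j}(\cA,\cA).
\end{equation}

The local solutions of (\ref{RH}) form a principal $G$-bundle $\cE$ over $\CP$, and the problem is solvable if and only if $\cE$ is trivial. We use three standard facts.
\begin{itemize}
\item[(a)] The bundle $\cE$ reduces to the torus and is classified by a dominant $\kappa\in\Lambda$, its {\it type} \cite{Gro}. One has $\dim H^0(\ad\cE(-1))=h(\kappa):=\sum_{\beta\in R}\max\{(\beta,\kappa),0\}$.
\item[(b)] In a holomorphic family, the locus where $\cE$ is non-trivial is locally the zero set of one holomorphic function. Outside this locus the normalized solution is holomorphic in the parameters \cite{Mal}.
\item[(c)] Let $\a$ be a root. No $G$-valued function $F$, holomorphic on $\CP$ minus one point, has the form $G_0(z)z^\a$ at that point with $G_0$ holomorphic. Indeed, $\Ad F\,e_\a$ would be holomorphic on $\CP$, non-constant, and zero at that point.
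\end{itemize}

We now choose the exponents. For $w\in W$ put $\h^w=\ker(w-1)$ and $\h_w={\rm im}(w-1)$. By Carter \cite{Car}, $w=s_{\a_1}\cdots s_{\a_k}$ with roots $\a_i$ forming a basis of $\h_w$. Fix such a {\it Carter basis}. Let $\Lambda_w$ be the lattice it spans, $\g_w$ the semisimple subalgebra with root system $R\cap\Lambda_w$, and $G_w$ the simply connected group with Lie algebra $\g_w$. Note that $\h^w$ commutes with $\g_w$.

We call $A\in\g$ {\it admissible} if $\e(A)\in\cN$ lies over $w$ and
\[
A=r+A',\qquad r\in\h^w,\quad A'\in\g_w,
\]
where $\ad A'$ is semisimple on $\g_w$ with eigenvalues in $[-1,1]$. Since $A'$ commutes with $\e(A)$, we have $A'_\h\in\h^w\cap\h_w=0$. Any $y\in\h$ can be written uniquely as $y=r(y)+(w-1)x(y)$ with $r(y)\in\h^w$ and $x(y)\in\h_w$. The {\it twist} of $A$ by $y$ is
\[
A^y=r(y)+\Ad\e(-x(y))\,A .
\]
It is admissible, and $\e(A^y)=\e(y)\e(A)$.

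\begin{lemma}\label{carter}
Let $\Lambda_w^*\subset\h_w$ be the dual lattice. Then $(w-1)\Lambda_w^*=\Lambda_w$, and $A^y=A$ for $y\in\Lambda_w$. Every $M\in\cN$ over $w$ has an admissible logarithm.
\end{lemma}

\proof For the basis $\a_i^*$ dual to $\a_i$ we have $(1-w)\a_i^*=s_{\a_1}\cdots s_{\a_{i-1}}\a_i$. These vectors are obtained from the $\a_i$ by a unitriangular integer matrix. Hence $y\in\Lambda_w$ gives $x(y)\in\Lambda_w^*$, and then $\Ad\e(x(y))$ is trivial on $\g_w$.

A lift of $w$ to $G_w$ has finite order, because $w$ fixes only finitely many points of the torus of $G_w$. So it is conjugate to the exponential of a point of the closed fundamental alcove, and has an admissible logarithm $A^0\in\g_w$. Finally, $M=\e(y)\e(A^0)=\e((A^0)^y)$ for some $y\in\h$. \qed

From now on all $A_j=r_j+A_j'$ are admissible. We write $w_j,\h_j,\Lambda_j,\g_j$ for the corresponding objects. We also assume that the data are {\it generating}, that is, $\sum_j\Lambda_j=\Lambda$. Section \ref{general} shows that this is no restriction on the monodromy. The data are {\it reduced} if all $r_j=0$.

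\section{Prym variety associated to the monodromy data}\label{prym}

Put $g_j=w_1\cdots w_j$, and for $y=(y_j)\in\h^n$ put $\delta y=\sum_j g_{j-1}y_j$. We call $y$ a {\it cocycle} if $\delta y=0$. Twisting each $A_j$ by $y_j$ then preserves the relation $M_1\cdots M_n=1$. A cocycle is {\it parabolic} if all $y_j\in\h_j$, and {\it integral} if it lies in $C=\bigoplus_j\Lambda_j$. Integral cocycles act trivially on the data, by Lemma \ref{carter}. The {\it coboundaries} are the cocycles $y_j=(w_j-1)c$ with $c\in\h$.

Since $(g_{j-1}-1)\Lambda\subset\Lambda_1+\dots+\Lambda_{j-1}$, the map $\delta:C\to\Lambda$ is onto. Also, no non-zero vector of $\h$ is fixed by all $w_j$. So the space $V$ of parabolic cocycles modulo coboundaries has dimension
\[
2g=\sum_j\dim\h_j-2\dim\h .
\]

Let $\cL$ be the compact Galois covering of $\CP$ with monodromies $w_j$ and group $H\subset W$. A {\it Prym differential} is an $\h$-valued meromorphic differential $\eta$ on $\cL$ with $\eta(P\gamma_j)=w_j^{-1}\eta(P)$. Scalar products of such objects descend to $\CP$, and all integrals and residues are taken there. A function $\vp:\tilde X\to\h$ whose differential obeys the same rule has the cocycle
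\[
[\vp]_j=w_j\vp(P\gamma_j)-\vp(P).
\]
We call $\vp$ a {\it primitive} of this cocycle. In this way $V$ is identified with $H^1(\cL,\h)^H$.

A parabolic cocycle $y'$ has a smooth primitive $\vp'$ which equals the constant $x'_j=x(y'_j)$ near each $\l_j$. For any cocycle $y$ with smooth primitive $\vp$ we put
\[
\langle y,y'\rangle=\int_X(d\vp\wedge d\vp').
\]
By Stokes' theorem this does not depend on the primitives. On $V$ it is the intersection form of $\cL$ divided by $|H|$.

\begin{theorem}\label{unimod}
The image $\Gamma\subset V$ of the integral cocycles is a lattice on which $\langle\,,\rangle$ is integer-valued and unimodular.
\end{theorem}

\proof Cut $X$ along paths from the base point to the $\l_j$, take $\vp=\vp'=0$ at the base point, and integrate $(\vp,d\vp')$ along the boundary. The banks of the $j$th cut are the translates of one path by $(\gamma_1\cdots\gamma_{j-1})^{-1}$ and $(\gamma_1\cdots\gamma_j)^{-1}$. Up to a common sign they contribute $(Y_j,g_jx_j')-(Y_{j-1},g_{j-1}x_j')$, where $Y_j=\sum_{i\le j}g_{i-1}y_i$. Therefore
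\begin{equation}\label{cup}
\pm\langle y,y'\rangle=I(y,y'):=\sum_{i<j}(g_{i-1}y_i,g_{j-1}y'_j)+\sum_j(y_j,w_jx_j').
\end{equation}
Consider $I$ on the whole of $C$. It is block triangular. By Lemma \ref{carter}, $w_jx_j'$ runs over $\Lambda_j^*$ when $y'_j$ runs over $\Lambda_j$. So $I$ is integer-valued and unimodular on $C$.

The subspace of coboundaries is rational, so $\Gamma$ is a lattice in $V$. An integer functional on $\Gamma$ lifts to the primitive sublattice $C\cap\ker\delta$ and extends to $C$. Hence it has the form $I(\cdot,m)$ with $m\in C$. It vanishes on coboundaries. For the coboundary $y$ of $c$ we have $Y_j=(g_j-1)c$, which gives $I(y,m)=-(c,\delta m)$. Thus $\delta m=0$, and $m$ defines an element of $\Gamma$. \qed

Choose integral cocycles $a_k,b_k$ $(k=1,\dots,g)$ which give a symplectic basis of $\Gamma$, with $\langle a_k,b_l\rangle=\delta_{kl}$. Let $\psi_k$ be a primitive of $b_k$ chosen as $\vp'$ above. The {\it $a$-periods} of a cocycle $y$ are the numbers $\langle y,b_k\rangle$, and those of a Prym differential are $\oint_k\eta:=\int_X(\eta\wedge d\psi_k)$. Riemann's bilinear relations on $\cL$ give a basis $\omega_k$ of holomorphic Prym differentials, with primitives such that
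\[
\Big[\int\omega_k\Big]=a_k+\sum_l\B_{kl}b_l,\qquad \B=\B^t,\quad {\rm Im}\,\B>0 .
\]
We put $\cP=\C^g/(\mathbb Z^g+\B\mathbb Z^g)$ and
\[
\Thpq(v|\B)=\sum_{m\in\mathbb Z^g}\e\big(\tfrac12(m+p)\cdot\B(m+p)+(m+p)\cdot(v+q)\big).
\]

For $G=SL(k)$ the variety $\cP$ is the Jacobian of the $k$-sheeted covering used in \cite{K01,K04}. If all $w_j$ are reflections, then $g=n/2-\dim\h$. For $E_6$ and $n=24$ these are the coverings of \cite{ADFIO}.

From now on we identify a differential with its coefficient at $d\l$. Points $P,Q$ have projections $\l,\mu$. Prym differentials of the third kind exist for arbitrary residues in the spaces $\h^{w_j}$, because $\h^H=0$. Hence for every cocycle $y$ there are a unique $v(y)\in\C^g$ and a unique $\vp_y$ such that
\begin{equation}\label{phiy}
[\vp_y]=y+v(y)\cdot b
\end{equation}
and $d\vp_y$ is a Prym differential with at most simple poles over the $\l_j$ and no other poles.

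The {\it Bergman kernel} $B(Q,P)\in{\rm End}\,\h$ is defined as follows. For $\xi\in\h$, $B(\cdot,P)\xi$ is the Prym differential with zero $a$-periods, with principal part $\xi/(\mu-\l)^2$ at $P$, and with no poles outside the $H$-orbit of $P$. The bilinear relations give $B(Q,P)^t=B(P,Q)$, as in the classical case \cite{Fay}.

\begin{lemma}\label{rauch}
Let the cocycle $y$ be fixed while the $\l_j$ move, and write $\vp=\vp_y$, $v=v(y)$. Then
\begin{equation}\label{Rauch}
\p_jv_k=2\pi i\res_{\l_j}(\omega_k,\vp_\l),\qquad \p_j\B_{kl}=2\pi i\res_{\l_j}(\omega_k,\omega_l).
\end{equation}
Define constants $\vp_i$ by $\vp=\frac{1}{2\pi i}r(y_i)\log z+\vp_i+o(1)$ near $\l_i$. If the $a$-periods of $y$ vanish, then
\begin{equation}\label{action}
2\pi i\res_{\l_j}(\vp_\l,\vp_\l)=\p_j\sum_i(r(y_i),\vp_i).
\end{equation}
\end{lemma}

\proof The derivative $\p_j\vp$ at fixed $\l$ has the cocycle $\p_jv\cdot b$. Its only singularity is at $\l_j$, where $\p_j\vp+\vp_\l$ is bounded. The bilinear relation therefore gives
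\[
\p_jv_k=\Big\langle\Big[\int\omega_k\Big],[\p_j\vp]\Big\rangle=-2\pi i\res_{\l_j}(\p_j\vp,\omega_k)=2\pi i\res_{\l_j}(\vp_\l,\omega_k).
\]
The choice $y=a_l$ gives the formula for $\B$.

The function $u=\p_j\vp-\p_jv\cdot\psi$ has zero cocycle, so $(u,d\vp)$ is a 1-form on $X$. The integral of its differential is a combination of the $a$-periods of $y$, hence zero. So the sum of its residues vanishes. Near $\l_i$ the $\psi_k$ are constants orthogonal to $r(y_i)$. The residue at $\l_i$ is therefore $\frac1{2\pi i}(\p_j\vp_i,r(y_i))-\delta_{ij}\res_{\l_j}(\vp_\l,\vp_\l)$, and (\ref{action}) follows. \qed

\section{Solution of the Riemann-Hilbert problem in terms of Prym theta-functions}

\begin{lemma}\label{gauge}
Let $d\vp$ be a Prym differential with at most simple poles over the $\l_j$ and no other poles. Then $\Psi\mapsto\Psi\,\e(\vp)$ is an isomorphism of $\cE$ onto the bundle of the data twisted by $[\vp]$.
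\end{lemma}

\proof Put $y=[\vp]$. The monodromy of $\Psi\e(\vp)$ along $\gamma_j$ is $\e(y_j)M_j$. Near $\l_j$ we have
\[
\vp=\tfrac{1}{2\pi i}r(y_j)\log z+x(y_j)+c+\vp_+ ,
\]
where $c\in\h^{w_j}$, and $\vp_+$ is a series in positive fractional powers of $z$ with zero cocycle. The function $\Ad z^{A_j}\vp_+$ is single-valued. It is $o(1/|z|)$, because $\h\subset\h^{w_j}+\g_j$ and the eigenvalues of $\ad A_j$ on this space are at least $-1$. So it is holomorphic, and
\[
\Psi\,\e(\vp)=G_j\;\e(\Ad z^{A_j}\vp_+)\;\e(x(y_j)+c)\;z^{A_j^{y_j}}
\]
has the required form. \qed

Given the data, choose a cocycle $y$ with $r(y_j)=r_j$ and zero $a$-periods. This is possible since $\delta$ maps $\bigoplus\h_j$ onto $\h$. Twisting by $-y$ produces reduced data, which we now fix. For $v\in\C^g$ let $\cE_v$ be the bundle of these reduced data twisted by $-v\cdot b$, and let $\Psi_v$ be the solution when it exists. By Lemma \ref{gauge} and (\ref{phiy}), the original problem is equivalent to the problem for $\cE_{v(y)}$, through
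\begin{equation}\label{orig}
\Psi=\Psi_{v(y)}\,\e(\vp_y).
\end{equation}
Let $\epsilon_k$ be the standard basis of $\C^g$. Since $a_k$ and $b_k$ act trivially on the data, the same lemma gives, up to constant left factors,
\begin{equation}\label{period}
\Psi_{v+\epsilon_k}=\Psi_v,\qquad \Psi_{v+\B\epsilon_k}=\Psi_v\,\e\Big(-\int\omega_k\Big).
\end{equation}

Next we introduce the Abel maps. Fix a small disc $\Delta\subset\tilde X$ next to the base point, and take $\psi_k=0$ on $\Delta$. For $P\in\Delta$ regard its projection $\l$ as an additional singular point with exponent $0$ and generator $\gamma_0$, where $\gamma_0\gamma_1\cdots\gamma_n=1$. This changes neither $V$ nor $\Gamma$.

Choose a homomorphism $\sigma:\Lambda\to C$ with $\delta\sigma={\rm id}$. Then $m_\a=(\a,-\sigma\a)$ is a cocycle of the enlarged problem. By (\ref{cup}) its $a$-periods are integers. Adding integer combinations of the $a_k$ to $\sigma$, we make them zero. Put
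\[
\vp_{\a,P}=\vp_{m_\a},\qquad U_\a(P)=v(m_\a),\qquad E_{\beta\a}(Q,P)=\e\big((\beta,\vp_{\a,P}(Q))\big).
\]
Both $\vp_{\a,P}$ and $U_\a$ are linear in $\a$. Formula (\ref{Rauch}) gives
\begin{equation}\label{abel}
\p_\l U_\a(P)=\big((\a,\omega_k(P))\big)_{k=1}^g .
\end{equation}
The functions $E_{\beta\a}$ play the role of the prime form. As $Q\to P$,
\[
E_{\beta\a}(Q,P)=(\mu-\l)^{(\a,\beta)}\big(E^0_{\beta\a}(P)+O(\mu-\l)\big),\qquad E^0_{\beta\a}\ne0 .
\]

Twisting by $m_\a$ keeps $A_1,\dots,A_n$ and creates the exponent $\a$ at $P$. We call the result the {\it $(\a,P)$-modification}. By Lemma \ref{gauge},
\begin{equation}\label{transl}
\text{multiplication by $\e(\vp_{\a,P})$ identifies $\cE_{v+U_\a(P)}$ with the $(\a,P)$-modification of $\cE_v$.}
\end{equation}

\begin{lemma}\label{descent}
If $\cE_v$ is non-trivial and $P\in\Delta$, then for some root $\a$ the bundle $\cE_{v+U_\a(P)}$ has a smaller value of $h$. In particular, $\cE_v$ is trivial for some $v$.
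\end{lemma}

\proof Let $\kappa\ne0$ be the type of $\cE_v$. Let $\rho$ be the highest root of a simple factor on which $\kappa$ is non-zero. Then $(\rho,\kappa)\ge2$, since a minuscule weight does not lie in the root lattice. The bundle has a Borel reduction in which the line bundle of the root $\beta$ has degree $(\beta,\kappa)$. Let $\Psi$ be a local solution near $P$ belonging to this reduction, and put $z=\mu-\l$.

The non-zero nilpotent vector $\Ad\Psi(P)^{-1}e_\rho$ does not lie in $\h$. So $(e_\rho,\Ad\Psi(P)e_\a)\neq0$ for some root $\a$. This inequality defines the open Bruhat cell for the parabolic subgroup stabilizing $\C e_\a$. Hence near $P$ we have $\Psi=u\,\dot w\,k$ with holomorphic factors, where $u$ is in the Borel subgroup, $\dot w\in\cN$ sends $\a$ to $-\rho$, and $k$ is in the parabolic subgroup. We may absorb $u$ into $\Psi$. The function $z^\a kz^{-\a}$ is holomorphic, so
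\[
z^{-\rho}\Psi=\dot w\,(z^\a kz^{-\a})\,z^\a
\]
is a local solution of the modified problem. The modified bundle thus has a Borel reduction with degrees $(\beta,\kappa-\rho)$. By the resulting filtration of the adjoint bundle, its value of $h$ is at most $h(\kappa-\rho)$.

The function $h$ is convex and $W$-invariant. It is not affine on the segment from $\kappa$ to $s_\rho\kappa$, because of the term $\beta=\rho$. Since $\kappa-\rho$ is an interior point of this segment, $h(\kappa-\rho)<h(\kappa)$. \qed

\begin{lemma}\label{nonres}
For admissible $A=r+A'$, the eigenvalues of $\ad A'$ on $\g_w$ lie in the open interval $(-1,1)$. Moreover, $A'$ is determined by $\e(A')\in G_w$, and any two admissible elements with the same Carter basis are twists of each other.
\end{lemma}

\proof Suppose that $(\nu,A')=1$ for a root $\nu$ of a Cartan subalgebra of $\g_w$ containing $A'$. Then $A'-\nu=s_\nu A'$ has the same spectrum and the same exponential as $A'$. Consider the two-point problem for $G_w$ with $A_1=A'$ and $A_2=\nu-A'$, using the reversed Carter basis for $w^{-1}$. These data are admissible, reduced and generating, and $g=0$. By Lemma \ref{descent} there is a solution $\Psi$. Then $\Psi\cdot\big(\frac{\l-\l_1}{\l-\l_2}\big)^{-A'}$ contradicts fact (c).

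The closed alcove parametrizes the conjugacy classes of the compact form of $G_w$. So two admissible logarithms of $\e(A')$ in $\g_w$ are conjugate by the centralizer of $\e(A')$. This centralizer is connected, since $G_w$ is simply connected. By the first assertion its Lie algebra is $\ker\ad A'$, so it fixes $A'$. Finally, any two lifts of $w$ to $G_w$ are conjugate by the torus, since $w-1$ is invertible on $\h_w$. \qed

Put $J=\Psi_v^{-1}\p_\l\Psi_v$ and $J_\a=(J,e_\a)$, so that $J=J_\h+\sum_\a J_\a e_{-\a}$. Put also
\[
K(Q,P)=\frac{\Ad\big(\Psi_v(Q)^{-1}\Psi_v(P)\big)}{(\mu-\l)^2},\qquad K(Q,P)^t=K(P,Q).
\]
The solution normalized by $\Psi_v(Q)=1$ is recovered from $\Ad\Psi_v(P)=(\mu-\l)^2K(Q,P)$ by continuity. So it suffices to find $K$. The formulas below are stated for $P,Q\in\Delta$ and extend by analytic continuation.

\begin{theorem}\label{main}
There are vectors $p,q\in\C^g$ such that, with $\theta(v)=\Thpq(v|\B)$, the solution $\Psi_v$ exists if and only if $\theta(v)\ne0$. In this case, with $f_k=\p\log\theta/\p v_k$ and $\xi\in\h$,
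\begin{align}
J_\h(P)&=\sum_kf_k(v)\,\omega_k(P),\qquad J_\a(P)=c_\a(P)\frac{\theta(v+U_\a(P))}{\theta(v)},\label{J}\\
(K(Q,P)\xi)_\h&=B(Q,P)\xi+\sum_{k,l}\frac{\p f_l}{\p v_k}(v)\,\omega_k(Q)\,(\omega_l(P),\xi),\label{Khh}\\
(K(Q,P)e_\a)_\h&=J_\a(P)\Big\{2\pi i\,\p_\mu\vp_{\a,P}(Q)+\sum_k\big(f_k(v+U_\a(P))-f_k(v)\big)\omega_k(Q)\Big\},\label{Kha}\\
(K(Q,P)e_\a,e_\beta)&=c_\a(P)c_\beta(Q)E_{\beta\a}(Q,P)\frac{\theta(v+U_\a(P)+U_\beta(Q))}{\theta(v)}-J_\a(P)J_\beta(Q).\label{Kaa}
\end{align}
The functions $c_\a$ do not depend on $v$ and satisfy
\begin{equation}\label{c}
\begin{gathered}
\p_\l\log c_\a=\p_\mu\log\frac{E_{\a\a}(Q,P)}{(\mu-\l)^2}\Big|_{Q=P},\qquad c_\a c_{-\a}E^0_{-\a,\a}=1,\\
c_\a c_\beta E^0_{\beta\a}=-N_{\a\beta}\,c_{\a+\beta}\quad\text{if }(\a,\beta)=-1 .
\end{gathered}
\end{equation}
These relations determine the $c_\a$ up to a constant character of $\Lambda$, that is, up to conjugation of the data by the torus.
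\end{theorem}

\proof Let $\cD\subset\C^g$ be the set where $\cE_v$ is non-trivial. By Lemma \ref{descent} and fact (b), it is empty or a hypersurface. In Steps 1--3 we take $v\notin\cD$. With $z=\mu-\l$ and $J=J(P)$ we have
\begin{equation}\label{expand}
z^2K(Q,P)=1-z\ad J+\tfrac{z^2}{2}\big((\ad J)^2-\ad J_\l\big)+O(z^3).
\end{equation}

{\it Step 1: behaviour at the branch points.} In this step $A_j$ denotes the exponent of $\Psi_v$, and $z=\l-\l_j$. For $\xi\in\h$, Lemma \ref{nonres} gives $\Ad z^{A_j}\xi=O(|z|^{\varepsilon-1})$ with $\varepsilon>0$. Since $(A_j,\xi)=0$, we have $(J,\xi)=(G_j^{-1}G_j',\Ad z^{A_j}\xi)$. Thus $J_\h$ is a holomorphic Prym differential. We write
\[
J_\h=\sum_kf_k(v)\omega_k,\qquad f_k=\oint_kJ_\h ,
\]
and take this as the definition of $f_k$ for now. The same estimate shows that, for $Y\in\g$, the Prym differential $(K(\cdot,P)Y)_\h$ has poles only on the orbit of $P$.

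{\it Step 2: variation of $v$.} The monodromy and the exponents of the smooth function $\Phi=\Psi_v\,\e(v\cdot\psi)$ do not depend on $v$. Hence $\chi_k=\p_{v_k}\Phi\,\Phi^{-1}$ is a smooth function on $\CP$, with $\bar\p\chi_k=2\pi i\Ad\Psi_v\,\bar\p\psi_k$. Outside the support of $d\psi_k$, the Cauchy formula gives
\begin{equation}\label{cauchy}
\chi_k'(\l)=\int_X\frac{d\mu\wedge\Ad\Psi_v\,d\psi_k}{(\mu-\l)^2}.
\end{equation}
On $\Delta$ we have $\Phi=\Psi_v$, so $\p_{v_k}J=\Ad\Psi_v^{-1}\chi_k'$. Therefore
\begin{equation}\label{var}
\p_{v_k}(J(P),Y)=\oint_k(K(\cdot,P)Y)_\h .
\end{equation}
By (\ref{expand}), the differential $(K(\cdot,P)\xi)_\h$ has the same principal part as $B(\cdot,P)\xi$. Its $a$-periods are given by (\ref{var}). This proves (\ref{Khh}). Since $K$ and $B$ are symmetric, the form $\sum f_k\,dv_k$ is closed on $\C^g\setminus\cD$.

{\it Step 3: Schlesinger transformation.} Fix $\a$ and $P$, and put $U=U_\a(P)$, $t=J_\a(P)$ and $z=\mu-\l$. Write
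\[
F(Q):=\Psi_v(P)^{-1}\Psi_v(Q)=\exp(tz\,e_{-\a})\,k(z).
\]
Then $\log k=O(z)$, and its $e_{-\a}$-component is $O(z^2)$. All other eigenvalues of $\ad\a$ are at least $-1$, so $z^\a kz^{-\a}$ is holomorphic.

If $t=0$, the $(\a,P)$-modification has no solution $\tilde\Psi$, because $\tilde\Psi F^{-1}$ would contradict fact (c). If $t\ne0$, then $\tilde\Psi=\exp(-e_\a/(tz))\,F$ is a solution. Indeed, in the $SL(2)$ of the root $\a$ the matrix
\[
\exp(-e_\a/(tz))\,\exp(tz\,e_{-\a})\,z^{-\a}=\begin{pmatrix}0&-1/t\\ t&z\end{pmatrix}
\]
is holomorphic. In view of (\ref{transl}) we conclude that
\begin{equation}\label{iff}
v+U\in\cD\quad\Longleftrightarrow\quad J_\a(P;v)=0 .
\end{equation}

For $t\neq0$ the function $\tilde\Psi$ equals $\Psi_{v+U}\,\e(\vp_{\a,P})$ up to a constant left factor. Comparing the logarithmic derivatives of the two expressions, we get
\begin{equation}\label{back}
K(Q,P)e_\a=J_\a(P;v)\Big\{\Ad\e(-\vp_{\a,P}(Q))\,J(Q;v+U)+2\pi i\,\p_\mu\vp_{\a,P}(Q)-J(Q;v)\Big\}.
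\end{equation}
The $\h$-component of this identity is (\ref{Kha}). The $a$-periods of $d\vp_{\a,P}$ vanish, so (\ref{var}) gives
\begin{equation}\label{diff}
\p_{v_k}\log J_\a(P;v)=f_k(v+U)-f_k(v).
\end{equation}

{\it Step 4: construction of $\theta$.} Let $D$ be an irreducible component of $\cD$. We claim that $D+U_\a(P)\not\subset\cD$ for some $\a$ and $P$. Suppose not. Since $\cD$ has countably many components, the component $D+U_\a(P)$ does not depend on $P\in\Delta$. Then the closed group of translations preserving $D$ contains all differences $U_\a(P)-U_\a(P')$. Its Lie algebra contains the complex lines spanned by the vectors (\ref{abel}). These vectors span $\C^g$, since the $\omega_k$ are linearly independent. So $D=\C^g$, a contradiction.

Take such $\a$ and $P$, put $U=U_\a(P)$, and let $v_0\in D$ be a point with $v_0+U\notin\cD$. Apply (\ref{diff}) to the root $-\a$ at the point $v+U$. Near $v_0$ this gives
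\[
f_k(v)=f_k(v+U)+\p_{v_k}\log J_{-\a}(P;v+U).
\]
The first term on the right is holomorphic near $v_0$. So is the function $J_{-\a}(P;v+U)$, which by (\ref{iff}) vanishes exactly on $\cD$.

Thus, outside an analytic set of codimension at least two, the form $\sum f_k\,dv_k$ is locally the logarithmic differential of a holomorphic function with zero set $\cD$. This function is unique up to a constant factor. The complement of such an analytic set is simply connected. By Hartogs' theorem we obtain an entire function $\theta$ with zero set $\cD$ and with $f_k=\p_{v_k}\log\theta$.

By (\ref{period}), $f_l(v+\epsilon_k)=f_l(v)$ and $f_l(v+\B\epsilon_k)=f_l(v)-2\pi i\delta_{kl}$. Hence there are $p,q\in\C^g$ with
\[
\theta(v+\epsilon_k)=\e(p_k)\,\theta(v),\qquad \theta(v+\B\epsilon_k)=\e(-q_k-v_k-\tfrac12\B_{kk})\,\theta(v).
\]
An entire function with these properties is a constant multiple of $\Thpq(v|\B)$.

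{\it Step 5: the root components.} By (\ref{diff}), the non-zero quantity $c_\a=J_\a\,\theta(v)/\theta(v+U_\a)$ does not depend on $v$. This proves (\ref{J}). The scalar product of (\ref{back}) with $e_\beta$ is then (\ref{Kaa}).

By (\ref{expand}), $(Ke_\a,e_{-\a})=z^{-2}+O(z^{-1})$, and $(Ke_\a,e_\beta)=-N_{\a\beta}J_{\a+\beta}/z+O(1)$ when $(\a,\beta)=-1$. Comparison with (\ref{Kaa}) gives the two algebraic relations in (\ref{c}).

Decomposing $J$ into eigenvectors of $\ad\a$, we find $(\a,[J,e_\a])=-2J_\a$ and $(\a,[J,[J,e_\a]])=-2(\a,J_\h)J_\a$. Therefore
\[
(\a,K(Q,P)e_\a)=2J_\a/z+\p_\l J_\a-(\a,J_\h)J_\a+O(z).
\]
Comparison with (\ref{Kha}), using (\ref{J}) and (\ref{abel}), gives the differential equation in (\ref{c}).

The ratio of two solutions of (\ref{c}) is constant and multiplicative on roots, so it is a character of $\Lambda$. Replacing $\Psi_v$ by $\Psi_v\,\e(c)$ with $c\in\h$ multiplies $c_\a$ by $\e((\a,c))$, and every character arises in this way. \qed

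The next statement describes how the characteristics are related to the monodromy.

\begin{corollary}\label{dict}
Fix the $w_j$ and their Carter bases. Take any $p,q$ with $\Thpq(0|\B)\ne0$ and any solution of {\rm(\ref{c})}. Then {\rm(\ref{J})--(\ref{Kaa})} with $v=0$ solve the problem for reduced data, namely for
\[
A_j=\lim_{\l\to\l_j}(\l-\l_j)\,{\rm pr}_{\g_j}J ,
\]
where ${\rm pr}_{\g_j}$ is the orthogonal projection. All solvable reduced data arise in this way. Twisting the data by $s\cdot a-t\cdot b$, with $s,t\in\C^g$, replaces $(p,q)$ by $(p+s,q+t)$.
\end{corollary}

\proof By Lemma \ref{gauge}, this twist replaces $\Psi_v$ by $\Psi_{v+\B s+t}\,\e(s\cdot\int\omega)$. So $f_k(v)$ becomes $f_k(v+\B s+t)+2\pi is_k$, which is the logarithmic derivative of the theta-function with characteristics $(p+s,q+t)$. Twisting by coboundaries produces all solutions of (\ref{c}).

By Lemma \ref{nonres}, any two sets of reduced data differ by a twist $y\in\bigoplus\h_j$. The relation $M_1\cdots M_n=1$ gives $\delta y\in\Lambda$. Subtracting $\sigma\delta y$, which acts trivially, we make $y$ a parabolic cocycle. Finally, $zJ=A_j+z\Ad z^{-A_j}(G_j^{-1}G_j')$, and the $\g_j$-component of the last term tends to zero by Lemma \ref{nonres}. \qed

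To find $p,q$ for given reduced data, one therefore computes the $A_j$ for a single characteristic and expands the twist between the two sets of data in the basis $a_k,b_k$.

\begin{remark}\rm
The matrix $(\mu-\l)^2K(Q,P)$ defined by (\ref{Khh})--(\ref{Kaa}) is an automorphism of $\g$. This is a system of identities for the theta-function of $\cP$. It takes the place of Fay's determinant identity, which is the starting point in \cite{K01,K04}.
\end{remark}

\begin{remark}\rm
If $\theta(v)=0$, Lemma \ref{descent} gives roots $\a_i$ and distinct points $P_i\in\Delta$ such that $\theta(v')\ne0$ at $v'=v+\sum U_{\a_i}(P_i)$. Then $\Psi_{v'}\,\e(\sum\vp_{\a_i,P_i})$ has the required monodromy and exponents, and has apparent singularities at the $P_i$. So there is an explicit solution with regular singularities on the Malgrange divisor as well.
\end{remark}

\section{The $\tau$-function and the Malgrange divisor}

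Let the $\l_j$ move, keeping the data and the cocycles $a_k,b_k,y$ fixed. Define the single-valued function
\[
S(\l)=\lim_{Q\to P}\tr\Big(B(Q,P)-\frac{1}{(\mu-\l)^2}\Big).
\]

\begin{theorem}\label{tau}
The characteristics $p,q$ do not depend on $\{\l_j\}$. The equations $\p_j\log\tau_0=\frac12\res_{\l_j}S$ are compatible and define a function $\tau_0$ without zeros. If the problem is solvable for some $\{\l_j\}$, the $\tau$-function of the solution {\rm(\ref{orig})} is
\begin{equation}\label{taufinal}
\tau=\tau_0\,\exp\Big\{\pi i\sum_j(r_j,\vp_j)\Big\}\;\Thpq\big(v(y)\,|\,\B\big),
\end{equation}
where $\vp_j$ is the constant term of $\vp_y$ at $\l_j$. The problem has no solution exactly when $v(y)+\B p+q$ lies on the theta-divisor of $\cP$.
\end{theorem}

\proof First consider $\Psi_v$ with $v$ fixed. Since every root has $(\a,\a)=2$, the trace of the $\h$-block of $\frac12(\ad J)^2$ equals $\sum_\a J_\a J_{-\a}$. By (\ref{expand}) and (\ref{Khh}),
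\[
\sum_\a J_\a J_{-\a}=S+\sum_{k,l}\p_{v_k}f_l\;(\omega_k,\omega_l).
\]
Adding $(J_\h,J_\h)$, we obtain
\[
(\cA,\cA)=(J,J)=S+\sum_{k,l}\frac{\p_{v_k}\p_{v_l}\theta}{\theta}\,(\omega_k,\omega_l).
\]
The heat equation and (\ref{Rauch}) now give
\begin{equation}\label{Hv}
H_j(v)=\tfrac12\res_{\l_j}S+\p_j^{\B}\log\theta(v),
\end{equation}
where $\p_j^{\B}$ differentiates through $\B$ only.

Next we show that $\p_jf_k=\p_{v_k}H_j$. The functions $\psi_k$ can be kept fixed under small variations of $\l_j$. We have $f_k=\int_X(J\,d\mu\wedge d\psi_k)$ and $\p_jJ=\Ad\Psi_v^{-1}\cA_j/(\mu-\l_j)^2$. So (\ref{cauchy}) gives $\p_jf_k=(\cA_j,\chi_k'(\l_j))$. On the other hand, $\p_{v_k}\cA=\chi_k'+[\chi_k,\cA]$ near $\l_j$. Hence $\p_{v_k}H_j=\res_{\l_j}(\cA,\chi_k')$, which is the same number.

Together with (\ref{Hv}) this shows that the function
\[
(\p_j-\p_j^{\B})\log\theta=2\pi i\,\p_jp\cdot(v+q)+(\B\,\p_jp+\p_jq)\cdot f(v)
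\]
does not depend on $v$. The shifts $v\to v+\epsilon_k$ give $\p_jp=0$. The shifts $v\to v+\B\epsilon_k$ then give $\p_jq=0$.

So the last term in (\ref{Hv}) is $\p_j\log\theta(v)$. The form $\sum H_j\,d\l_j$ is closed, and near any $\{\l_j\}$ we may choose $v$ with $\theta(v)\neq0$. Hence the equations for $\tau_0$ are compatible. Their right-hand sides are holomorphic, so $\tau_0$ has no zeros.

Finally, put $\vp=\vp_y$. Passing from $\Psi_v$ to $\Psi_v\,\e(\vp)$ adds to $\frac12(J,J)$ the expression
\[
2\pi i\,(J_\h,\vp_\l)+\tfrac12(2\pi i)^2(\vp_\l,\vp_\l).
\]
By (\ref{J}) and (\ref{Rauch}), the residue of the first term at $\l_j$ is $\sum_kf_k\,\p_jv_k(y)$. This completes the total derivative of $\log\theta(v(y))$. By (\ref{action}), the residue of the second term is $\pi i\,\p_j\sum_i(r_i,\vp_i)$. This proves (\ref{taufinal}). The last assertion follows from Theorem \ref{main} and (\ref{orig}). \qed

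\begin{remark}\rm
The factor $\tau_0$ can be reduced to known functions. Its definition makes sense for any real orthogonal representation of $H$ and any choice of $a$-periods, and it is multiplicative in direct sums. By (\ref{Rauch}), a change of $a$-periods multiplies it by $\det\Pi^{-1/2}$, where $\Pi$ is the matrix of the new $a$-periods of the $\omega_k$. For a permutation representation it is a power of the Bergman $\tau$-function of a quotient of $\cL$, computed in \cite{KK,KKZ}. By Artin's induction theorem, a multiple of the rational representation $\h$ is an integer combination of permutation representations. So $\tau_0$ is a product of rational powers of such Bergman $\tau$-functions and of determinants of periods.
\end{remark}

\section{Arbitrary reductive groups}\label{general}

\begin{theorem}\label{all}
Let $G$ be any connected complex reductive group, and let $M_1,\dots,M_n\in\cN$ satisfy $M_1\cdots M_n=1$. Then the $M_j$ have logarithms $A_j\in\g$ for which the problem {\rm(\ref{RH})} is equivalent to a problem with admissible generating data in a simply connected group $G_0$ of type $A$, $D$, $E$. The solutions are related by
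\[
\Psi=\prod_j(\l-\l_j)^{\zeta_j}\;\Psi_0 ,
\]
where $\Psi_0$ is the image of the solution for $G_0$, and the $\zeta_j$ commute with each other and with $\Psi_0$ and have sum zero. Hence $\Psi$ and the Malgrange divisor are given by Theorems {\rm\ref{main}} and {\rm\ref{tau}}. If the form on $\g$ is normalized so that long roots have square length $2$, then $\tau$ is the product of {\rm(\ref{taufinal})} and $\prod_{i<j}(\l_i-\l_j)^{(\zeta_i,\zeta_j)}$.
\end{theorem}

\proof The universal covering of $G$ is a product of a vector group and simply connected simple groups. Lift $M_2,\dots,M_n$ to it, and define the lift of $M_1$ by the relation. The vector group contributes an elementary factor. So we may assume that $G$ is simple and simply connected.

Then $G$ is the fixed subgroup of a diagram automorphism $\varsigma$ of a simply connected group $\hat G$ of type $A$, $D$, $E$. Either $\varsigma=1$, or the pair is one of
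\[
B_k\subset D_{k+1},\qquad C_k\subset A_{2k-1},\qquad F_4\subset E_6,\qquad G_2\subset D_4 .
\]
In these cases $\varsigma$ has prime order and fixes $e_\a$ whenever it fixes $\a$. The normalized form of $\hat G$ restricts to that of $G$. The torus of $\hat G$ is the centralizer of the torus of $G$, so the $M_j$ normalize it. From now on $\h,R,\Lambda,W$ refer to $\hat G$. The elements $w_j$ commute with $\varsigma$.

{\it A $\varsigma$-stable Carter basis.} Let $w\ne1$ commute with $\varsigma$. We use the following facts from \cite{Car}: the root system $R\cap\h_w$ spans $\h_w$, the element $w$ lies in its Weyl group, and multiplication by any of its reflections lowers $\dim\h_w$ by one. The automorphism $\varsigma$ preserves this root system and its positive roots.

If $\varsigma$ preserves some irreducible component, let $O$ consist of the highest root of that component. Otherwise let $O$ be the orbit of any root of $R\cap\h_w$; its elements lie in different components. In both cases $O$ is a $\varsigma$-orbit of mutually orthogonal roots. Put $s_O=\prod_{\a\in O}s_\a$. Then $s_Ow$ commutes with $\varsigma$, and $\dim\h_{s_Ow}=\dim\h_w-|O|$. By induction, $w$ has a Carter basis which is a union of such orbits.

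The product of the standard lifts of the corresponding reflections is a $\varsigma$-fixed lift of $w$ to $G_w$. By Lemma \ref{nonres}, its admissible logarithm $A^0\in\g_w$ is $\varsigma$-fixed. The torus of $G$ is the fixed subgroup of the torus of $\hat G$, so $M_j=\e(y_j)\e(A_j^0)$ with $\varsigma$-fixed $y_j\in\h$. Therefore $A_j=(A_j^0)^{y_j}$ is an admissible logarithm of $M_j$ which lies in $\g$.

{\it Reduction to generating data.} Put $\Lambda_0=\sum_j\Lambda_j$. Let $G_0$ be the simply connected group with root system $R\cap\Lambda_0$, and let $\mathfrak z\subset\h$ be the orthogonal complement of $\Lambda_0$. All $A_j$ lie in the Lie algebra of $\mathfrak z\times G_0$. The product of the $\e(A_j)$, computed in this group, is a $\varsigma$-fixed element of the kernel $\Lambda/\Lambda_0$ of the map $\mathfrak z\times G_0\to\hat G$.

Since $\varsigma$ permutes the simple roots of $G_0$, which form a basis of $\Lambda_0$, this class has a $\varsigma$-fixed representative $u\in\Lambda$. Replace $y_1$ by $y_1-u$. This does not change $M_1$, and it makes the product equal to $1$ in $\mathfrak z\times G_0$. Now the $\mathfrak z$-components $\zeta_j$ of the $A_j$ have sum zero, and the remaining components are admissible generating data for $G_0$.

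A solution $\Psi_0$ for $G_0$ gives a solution $\Psi$ for $\hat G$ by the formula of the theorem. Once normalized, $\Psi$ is $\varsigma$-fixed by uniqueness, so it takes values in $G$. Conversely, if the $G_0$-bundle has non-zero type, then so does the induced $\hat G$-bundle, and the problem for $G$ has no solution. The formula for $\tau$ follows from (\ref{taudef}), because $\mathfrak z$ is orthogonal to the Lie algebra of $G_0$. \qed

\end{document}
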